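\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cl}[thm]{Claim}\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qu}{Question}
\theoremstyle{definition}\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Connectedness of Hecke algebras of arbitrary weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be the ring generated by the Hecke operators $T_n$, $(n,N)=1$, on the cusp forms of even weight $k$ for $\Gamma_0(N)$. For $k=2$ an argument of Mazur, based on the irreducibility of the theta divisor, shows that $\Spec\T$ is connected. We prove that $\Spec\T$ is connected for all $k$ and $N$. So any two newforms of weight $k$ and level dividing $N$ are joined by a chain of congruences between such newforms. The last section contains a first result of this kind for general groups.
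\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge1$ be an integer, $k\ge2$ an even integer and $S_k(N)$ the space of cusp forms of weight $k$ for $\Gamma_0(N)$, which we assume to be nonzero. We denote by $\cN$ the set of normalized newforms $f=\sum a_n(f)q^n$ of weight $k$, trivial character and level dividing $N$. The letters $\ell$ and $p$ always stand for primes. We denote by $\cH$ the polynomial ring $\Z[T_\ell:\ell\nmid N]$ and by $\T$ its image in $\End S_k(N)$.

We say that $f,g\in\cN$ are \emph{congruent} if there is a maximal ideal $\lambda$ of $\overline\Z$ such that $a_\ell(f)\equiv a_\ell(g)\bmod\lambda$ for all $\ell\nmid N$. The irreducible components of $\Spec\T$ correspond to the Galois orbits in $\cN$. Two of them meet if and only if the orbits contain congruent forms.

\begin{qu} Is $\Spec\T$ connected? \end{qu}

For $k=2$ and $N$ prime this was proved by Mazur \cite[II.10.6]{Maz}, and his proof applies to every $N$. A nontrivial idempotent of $\T$ is fixed by the Rosati involution, so it would split $J_0(N)$ into a product of principally polarized abelian varieties, whereas the theta divisor of a Jacobian is irreducible. Dieulefait and Pacetti \cite{DP} used this argument to join two arbitrary newforms by a chain of congruences, but their chains pass through weight $2$ and through auxiliary levels. Graphs of congruences between newforms were studied numerically by Anni and Patel \cite{AP}.

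For $k>2$ there is no Jacobian. I know of no earlier answer in this case, except for individual spaces and for the few levels at which all forms are congruent modulo one small prime. The generalizations of Maeda's conjecture do not give one, since $\cN$ usually contains many Galois orbits (see \cite{DPT}). We answer the question for all weights and levels.

\begin{thm}\label{main}
For all $N$ and $k$ the scheme $\Spec\T$ is connected.
\end{thm}

\begin{cor}\label{chain}
For any $f,g\in\cN$ there are $f=f_0,f_1,\dots,f_n=g$ in $\cN$ such that $f_{s-1}$ is congruent to $f_s$ for $1\le s\le n$.
\end{cor}

We fix a polynomial $e\in\cH$ whose image in $\T$ is an idempotent. It acts on each $f\in\cN$ by a number $e(f)\in\{0,1\}$, and we have to show that $e(f)$ does not depend on $f$. We are free to replace $e$ by $1-e$. A maximal ideal of $\cH$ is \emph{attached} to $f$ if it contains the annihilator of $f$. Any such ideal determines $e(f)$.

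For $p\mid N$ we denote by $\cN_p\subset\cN$ the set of forms whose local component at $p$ is square-integrable. These forms are realized on a definite quaternion algebra, in a lattice which is an orthogonal sum over ideal classes. In Section 3 we observe that, by a theorem of Eichler, $e$ preserves every summand. In Sections 4 and 5 we reduce modulo $2$, where the dependence on $k$ disappears, and show that this forces $e$ to be constant on $\cN_p$. The levels $7$, $11$ and $13$ have too few ideal classes and are treated in Section 6. The remaining forms are treated in Section 7. Other groups appear only in Section 9.

In Sections 2--7 we assume that $k\ge4$ and write $m=k/2-1$. We also fix an odd prime $p\mid N$ and write $N=p^rN'$, where $p\nmid N'$.

\section{The structure of the class set}

Let $D$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $G$ be the algebraic group $D^\times/\Q^\times$. We denote by $\cO_p\subset D_p$ the maximal order and by $\mathfrak P$ its maximal ideal. For $\ell\ne p$ we identify the completion of a fixed maximal order of $D$ with $M_2(\Z_\ell)$.

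We define $K=\prod K_\ell\subset G(\A_f)$ as follows. For $\ell\neq p$ the group $K_\ell$ is the image of the matrices in $GL_2(\Z_\ell)$ which are upper triangular modulo $N'$. The group $K_p$ is the image of $\cO_p^\times$ if $r=1$, and of $1+\mathfrak P^{r-1}$ if $r\ge2$. We write
$$X=G(\Q)\backslash G(\A_f)/K,\qquad \Gamma_x=G(\Q)\cap g_xKg_x^{-1},$$
where $g_x$ represents $x\in X$. We call $|\Gamma_x|$ the \emph{order} of $x$. The group $\cO_p^\times$ normalizes $K$ and so acts on $X$.

The following facts are standard (see \cite{V}).

\begin{cl}\label{class}
$a)$ Each $\Gamma_x$ lies in $\cO^\times/\pm1$ for a maximal order $\cO$. So $|\Gamma_x|\le3$, unless $p=3$ and $\Gamma_x\simeq S_3$. If $r\ge2$ then $\Gamma_x$ is a $p$-group, and it is trivial if in addition $p\ge5$ or $r\ge3$.

$b)$ An involution in $\Gamma_x$ lifts to an element $i$ with $i^2=-1$. It can exist only if $r=1$, $p\equiv3\bmod4$ and $4\nmid N$.

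$c)$ The mass $\mu=\sum_x|\Gamma_x|^{-1}$ is equal to $c\,(p-1)\,[SL_2(\Z):\Gamma_0(N')]/12$, where $c=1$ for $r=1$, $c=p+1$ for $r=2$ and $c\ge p^2(p+1)$ for $r\ge3$.

$d)$ The reduced norm maps $X$ onto $\Q^\times_{>0}\backslash\A_f^\times/\Nrd(K)\A_f^{\times2}$. This group has order $\nu=1$ for $r=1$ and $\nu=2$ for $r\ge2$. The group $\cO_p^\times$ permutes the fibers transitively, so each fiber has mass $\mu/\nu$.
\end{cl}

For the rest of this section $N$ is odd. We join $gK$ to $g\alpha K$ for all $\alpha\in M_2(\Z_2)$ of determinant $2$. This makes $G(\A_f)/K$ a disjoint union of $3$-regular trees. We call the elements of $X$ \emph{vertices}, and the $G(\Q)$-orbits of oriented edges of these trees \emph{edges}. The set $Y$ of edges is the class set for the level $2N$. We denote by $\bar\epsilon$ the edge opposite to $\epsilon$. An edge is \emph{free} if its representatives have trivial stabilizer.

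By strong approximation, two vertices are joined by a path of even length if and only if they lie in the same fiber of Claim \ref{class} d). In particular $\cO_p^\times$ is transitive on the connected components of $X$.

\begin{lem}\label{graph}
$a)$ Every edge which is not free is a loop. A vertex of order $1$ is the origin of three free edges, and a vertex of order $2$ or $3$ is the origin of exactly one. A vertex of order $6$ exists only for $N=3$.

$b)$ Assume that $N\notin\{3,5,7,9,11,13,25\}$ and $(p,N)\ne(3,15)$. Then every component of $X$ contains a vertex of order $1$, and the three edges issuing from such a vertex never all have the same end.
\end{lem}

\begin{proof}
$a)$ A root of unity of order $3$ or $4$ in $M_2(\Z_2)$ is not scalar modulo $2$. So $\Gamma_x$ acts faithfully on the three neighbors of $g_xK$. The neighbor fixed by an involution $i$ is $(1+i)g_xK$, since $1+i$ is a unit away from $2$. This neighbor represents $x$. The first two assertions follow. If $\Gamma_x\simeq S_3$ then all three neighbors represent $x$, so $\mu=1/6$ and $N=3$.

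$b)$ By $a)$, a component without vertices of order $1$ has at most two vertices, so its mass is at most $1$. Suppose next that $x$ has order $1$ and that its three edges end at $y$. Then $y$ has order $1$ and its three edges end at $x$, so the fiber containing $x$ is $\{x\}$. In both cases $\mu\le\nu$. By Claim \ref{class} c) this happens only in the excluded cases.
\end{proof}

\section{Lattices of quaternionic forms}

Let $(\rho,V)$ be the irreducible representation of $G$ over $\Q$ of dimension $2m+1$. It has an invariant positive definite form. For $\ell\ne p$ we identify $V\otimes\Q_\ell$ with $\Sym^{2m}(\Q_\ell^2)\otimes\det^{-m}$.

For odd $\ell\ne p$ we put $\Lambda_\ell=\Sym^{2m}(\Z_\ell^2)$. We take for $\Lambda_2$ the lattice of symmetric tensors in $(\Z_2^2)^{\otimes2m}$, and for $\Lambda_p$ any lattice stable under the compact group $G(\Q_p)$. We scale the identifications so that $\Lambda=\prod\Lambda_\ell$ is a lattice in $V\otimes\A_f$. For $\ell\neq p$ the monoid $M_2(\Z_\ell)$ acts naturally on $\Lambda_\ell$. We denote this action by $*$, so that $\alpha*v=\det(\alpha)^m\rho(\alpha)v$ when $\det\alpha\ne0$.

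We denote by $M$ the group of functions $\phi:G(\A_f)/K\to V$ such that $\phi(g)\in g\Lambda$ and $\phi(\gamma g)=\rho(\gamma)\phi(g)$ for $\gamma\in G(\Q)$. The ring $\cH$ acts on $M$ by
$$(T_\ell\phi)(g)=\ell^m\sum_\alpha\phi(g\alpha),\eqno(1)$$
where $\alpha$ runs through the matrices of determinant $\ell$ in $M_2(\Z_\ell)$, one from each coset $\alpha\, GL_2(\Z_\ell)$. We have
$$M=\bigoplus_{x\in X}M_x,\qquad M_x=(V\cap g_x\Lambda)^{\Gamma_x}.$$
This sum is orthogonal for the form $\sum_x|\Gamma_x|^{-1}(\phi(g_x),\psi(g_x))$, and the operators $T_\ell$ are self-adjoint.

The next statement is the Jacquet--Langlands correspondence \cite{JL}. Since $m\ge1$, one-dimensional automorphic representations do not occur.

\begin{cl}
The $\cH$-module $M\otimes\C$ is semisimple, and its systems of eigenvalues are exactly those of the forms in $\cN_p$.
\end{cl}

So $e$ acts on $M$ as an orthogonal projection. Also every maximal ideal in the support of $M/\ell M$ is attached to a form in $\cN_p$.

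The following lemma is a form of Eichler's theorem \cite{E} on orthogonal decompositions of lattices. We recall Kneser's proof \cite{Kn}.

\begin{lem}\label{eichler}
Let a positive definite lattice $B$ be the orthogonal sum of sublattices $B_x$. Then any orthogonal projection which preserves $B$ preserves each $B_x$.
\end{lem}

\begin{proof}
Call a vector of $B$ indecomposable if it is not the sum of two nonzero orthogonal vectors of $B$. By induction on the length such vectors generate $B$. Each of them lies in a single $B_x$, so those which lie in $B_x$ generate $B_x$. Each of them also lies in the image or in the kernel of the projection.
\end{proof}

\begin{cor} We have $eM_x\subset M_x$ for all $x\in X$. \end{cor}

\begin{dfn}
A \emph{coefficient module} at $\ell$ is a finitely generated $\Z_\ell$-module $W$ with a continuous action of $K_\ell$. If $\ell\nmid N$ we also require an action $*$ of the monoid $M_2(\Z_\ell)$ such that $\alpha*v=\det(\alpha)^m\alpha v$ for $\alpha\in GL_2(\Z_\ell)$.
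\end{dfn}

We denote by $M(W)=\bigoplus_xW^{\Gamma_x}$ the module of functions $\phi:G(\Q)\backslash G(\A_f)\to W$ with $\phi(gu)=u_\ell^{-1}\phi(g)$ for $u\in K$. The Hecke operators away from $\ell$ act by (1). If $\ell\nmid N$ we put $(T_\ell\phi)(g)=\sum_\alpha\alpha*\phi(g\alpha)$. The map $\phi(g)\mapsto g_\ell^{-1}\phi(g)$ identifies $M\otimes\Z_\ell$ with $M(\Lambda_\ell)$. The functor $W\mapsto M(W)$ is left exact, and it is exact if no $|\Gamma_x|$ is divisible by $\ell$.

We denote by $M_0(W)\subset M(W)$ the direct sum of the images of the norm maps $W\to W^{\Gamma_x}$. It consists of the sums $\sum_{\gamma\in G(\Q)}\psi(\gamma g)$, where $\psi$ is a compactly supported $K$-equivariant function. So it is stable under $\cH$.

\begin{lem}\label{devissage}
$a)$ For any subquotient $W$ of $\Lambda_2$, the element $e$ acts on $M_0(W)$ as an idempotent which preserves each summand.

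$b)$ If $e$ kills $M_0(W)$ for all simple subquotients $W$ of $\Lambda_2/2\Lambda_2$, then $eM_x=0$ for all $x$ of odd order.
\end{lem}

\begin{proof}
The functor $M_0$ preserves injections and surjections. So $M_0(W)$ is a subquotient of $M\otimes\Z_2$, compatibly with the decompositions over $X$. This proves $a)$. If $x$ has odd order then $W\mapsto M_0(W)_x=W^{\Gamma_x}$ is exact. So under the assumption of $b)$ the idempotent $e$ is nilpotent on $M_x/2M_x$, and therefore $eM_x=0$.
\end{proof}

\section{Idempotents on the space of edges}

In this section $N$ is odd and $N\ne3$. We define two operators on functions on $Y$. We put $(J\phi)(\epsilon)=\phi(\bar\epsilon)$, and we let $(S\phi)(\epsilon)$ be the sum of $\phi$ over the three edges of the tree which have the same origin as a representative of $\epsilon$. These operators commute with $T_\ell$ for $\ell\nmid2N$.

Let $L$ be the space of $\F_2$-valued functions on $Y$ supported on the free edges. It is the module $M_0(\F_2)$ for the level $2N$. Its basis consists of the characteristic functions $\delta_\epsilon$ of the free edges. We denote by $L_x$ the span of those $\delta_\epsilon$ for which $\epsilon$ has origin $x$, and by $1_x$ their sum.

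Let $\delta_\epsilon\in L_x$. Then $S\delta_\epsilon=1_x$ if $x$ has order $1$ or $3$, and $S\delta_\epsilon=0$ if $x$ has order $2$. So $S$ preserves $L$ and $S^2=S$. We define
$$U=J(1+S).$$
Thus $(U\phi)(\epsilon)$ is the sum of $\phi$ over the two edges which continue $\epsilon$.

\begin{prop}\label{edges}
Assume that there is no vertex of order $1$ whose three edges have the same end. Let $u$ be a polynomial in $U$ and the $T_\ell$, $\ell\nmid 2N$, which acts on $L$ as an idempotent preserving each $L_x$. Then $u=0$ or $u=1$ on $L$.
\end{prop}

\begin{proof}
The matrices of $J$, $S$ and $T_\ell$ in the basis $\delta_\epsilon$ are symmetric. So $U$, $T_\ell$ and therefore $u$ are self-adjoint for the form
$$b(\phi,\psi)=\sum_\epsilon\phi(\epsilon)\,((1+S)\psi)(\epsilon).$$
If $x$ has order $1$, the restriction of $b$ to $L_x$ is alternating and its radical is $\F_21_x$. A self-adjoint idempotent of a symplectic plane is a scalar. So $u$ acts on $L_x/\F_21_x$ by a scalar $c(x)$. If $x$ has order $2$ or $3$, we denote by $c(x)$ the scalar by which $u$ acts on the line $L_x$.

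We first show that if a free edge $\epsilon$ ends at a vertex $x$ of order $1$ or $2$, then
$$u\delta_\epsilon=c(x)\delta_\epsilon.\eqno(2)$$
If $x$ has order $2$, this follows from $\delta_\epsilon=U\delta_{\bar\epsilon}$. Let $x$ have order $1$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the edges ending at $x$. Since $U1_x=0$, the operator $u$ acts by $c(x)$ on $UL_x$, which is spanned by the sums $\delta_{\epsilon_s}+\delta_{\epsilon_t}$. By assumption two of the edges, say $\epsilon_1$ and $\epsilon_2$, have different origins. As $u$ preserves the summands of $L$, we obtain (2) for $\epsilon_1$ and $\epsilon_2$, and then for $\epsilon_3$.

Next consider $SL$. Its basis consists of the $1_x$ with $x$ of odd order, and $u1_x=c_0(x)1_x$ for some scalars $c_0(x)$. Since $US=0$, the operator $u$ acts on $SL$ as a polynomial in the $T_\ell$. So it commutes there with $SJ$. Let $x$ have order $3$ and let its neighbor $z$ have odd order. The coefficient of $1_x$ in $SJ1_z$ is $3=1$. Hence
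$$c_0(z)=c_0(x)=c(x).\eqno(3)$$

By (2) and (3) the function $c$ takes the same value at the two ends of any free edge. By Lemma \ref{graph} a) it is constant on each component. It is also invariant under $\cO_p^\times$, which commutes with $u$. So $c$ is constant, and we may assume that $c=0$.

It remains to show that $u1_z=0$ for $z$ of order $1$. This follows from (3) if $z$ has a neighbor of order $3$, and from (2) otherwise.
\end{proof}

\section{Forms which are square-integrable at $p$}

\begin{lem}\label{odd}
Let $N$ be odd. Assume either that the hypothesis of Lemma \ref{graph} b) holds or that $N=11$. Then, after replacing $e$ by $1-e$ if necessary, $eM_x=0$ for all $x$ of odd order.
\end{lem}

\begin{proof}
We have $\Lambda_2/2\Lambda_2\subset(\F_2^2)^{\otimes2m}$. Let $P$ be the span of the three tensors $v^{\otimes2m}$, $v\in\F_2^2-\{0\}$. They are linearly independent since $2m\ge2$. The subspace $P$ is stable under $M_2(\F_2)$, and singular matrices map all of $\Lambda_2/2\Lambda_2$ into $P$. Singular matrices also kill the invariant vector
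$$v_0=\sum_{v\ne0}v^{\otimes2m}.$$
So every simple subquotient of $\Lambda_2/2\Lambda_2$ is isomorphic to one of the three modules
$$W_0=\F_2v_0,\qquad W_1=P/W_0,\qquad W_2,$$
where $W_2$ is the two-dimensional simple representation of $GL_2(\F_2)$ with singular matrices acting by zero.

We match the neighbor $g\alpha K$ of $gK$ with the nonzero vector in the image of $\alpha\bmod2$. This identifies $M_0(P)$ with $L$. The matrix $\alpha$ kills the vector which corresponds to the edge from $g\alpha K$ back to $gK$, and it sends the other two nonzero vectors to the generator of its image. So $T_2$ acts on $M_0(P)$ as $U$. By Lemma \ref{devissage} a) and Proposition \ref{edges} we may assume that $e$ kills $M_0(P)$. Then it kills $M_0(W_0)$ and $M_0(W_1)$.

Suppose that $W_2$ occurs. As representations of $K_2$ we have $P\simeq W_0\oplus W_2$. So $M_0(W_0)\oplus M_0(W_2)$ is again the space $L$, with $T_2$ now acting by zero. By Lemma \ref{devissage} a) and Proposition \ref{edges}, $e$ acts on it by a scalar. There is a vertex of odd order, so $M_0(W_0)\ne0$ and this scalar is $0$. The lemma now follows from Lemma \ref{devissage} b).
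\end{proof}

\begin{prop}\label{discrete}
Assume that $N\notin\{3,5,6,7,9,11,13,25\}$ and $(p,N)\ne(3,15)$. Then $e$ is constant on $\cN_p$.
\end{prop}

\begin{proof}
We show that $e$ or $1-e$ kills $M$.

Let $N$ be odd. By Lemma \ref{odd} it remains to consider $\phi\in eM_x$, where $x$ has order $2$. The free edge issuing from $x$ ends at a vertex $z$ of order $1$, since otherwise the component would contain no vertex of order $1$. Only one free edge ends at $x$, so exactly one of the three neighbors of $g_zK$ represents $x$. Since $T_2\phi\in eM$ vanishes at $g_z$, we obtain $\phi=0$.

If $N$ is even then $K_2$ is a pro-$2$ group, so all simple subquotients of $\Lambda_2/2\Lambda_2$ are trivial. By Lemma \ref{devissage} a), $e$ acts on $M_0(\F_2)$ by a diagonal matrix.

Let $4\mid N$. Then all $x$ have odd order and $M_0(\F_2)=\F_2^X$. The constant function is an eigenvector of $\cH$. So the diagonal matrix is a scalar, and Lemma \ref{devissage} b) applies.

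Finally let $N/2$ be odd, so that $N/2\ne3$. Then $M=\bigoplus M_\epsilon$, where $\epsilon$ runs through the edges for the level $N/2$, and $M_0(\F_2)=L$. The diagonal matrix $e$ commutes with $J$, $S$ and $\cO_p^\times$. So its entries agree on opposite edges, on free edges with a common origin, and on different components. Hence it is a scalar, and we may assume that $eM_\epsilon=0$ for all free $\epsilon$.

Let $\epsilon$ be an edge which is not free, and let $\phi\in eM_\epsilon$. The origin of $\epsilon$ has order $2$. The operator $S$ is also defined on $M\otimes\Q$, where it commutes with $e$. So $S\phi$ vanishes on free edges. But its value on a free edge of the tree with the same origin as $\epsilon$ is $\phi(\epsilon)$. Therefore $\phi=0$.
\end{proof}

\section{The levels $7$, $11$ and $13$}

In this section $N=p\in\{7,11,13\}$. By Claim \ref{class}, the set $X$ consists of one vertex of order $2$ for $p=7$, and of two vertices of orders $2$ and $3$ for $p=11$. For $p=13$ the algebra $D$ contains no roots of unity except $\pm1$, and $X$ is a single vertex of order $1$.

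Right translation by a uniformizer of $D_p$ is an involution of $M$ which commutes with $\cH$. Up to sign it corresponds to the Atkin--Lehner involution $w$. It fixes each vertex, since it preserves their orders. We denote by $M^\pm$ the sublattices on which it acts by $\pm(-1)^m$. Congruences modulo $p$ between these two spaces are a known phenomenon (see \cite{CS}, \cite{CG}). We need the following version.

\begin{lem}\label{AL}
In the Grothendieck group of $\cH$-modules we have
$$[M^+/pM^+]=[M^-/pM^-]+[\F_p^X].$$
In particular, if $e$ is a scalar on $M^+$ then it is constant on $\cN_p$. Moreover $\F_p^X$ is a subquotient of $M^+/pM^+$, compatibly with the decompositions over $X$.
\end{lem}

\begin{proof}
Let $\sigma$ be the nontrivial character of $G(\Q_p)/K_p$. Define $M'(W)$ in the same way as $M(W)$, with $K_p$ replaced by $G(\Q_p)$. The stabilizers have order prime to $p$, so $M'$ is exact. We have
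$$M^+\otimes\Z_p=M'(\Lambda_p\otimes\sigma^m),\qquad M^-\otimes\Z_p=M'(\Lambda_p\otimes\sigma^{m+1}).$$
Since the involution fixes each vertex, we also have $M'(\F_p)=\F_p^X$ and $M'(\F_p\otimes\sigma)=0$.

The quotient of $G(\Q_p)$ by its pro-$p$ radical is dihedral of order $2(p+1)$. So the elements of order prime to $p$ outside $K_p$ are involutions, and their trace on $V$ is $(-1)^m$. Comparing Brauer characters, we see that modulo $p$
$$[\Lambda_p\otimes\sigma^m]-[\Lambda_p\otimes\sigma^{m+1}]=[1]-[\sigma].$$
It remains to apply $M'$.
\end{proof}

\begin{prop}\label{seven}
If $N=7$ or $N=11$ then $e$ is constant on $\cN_p$.
\end{prop}

\begin{proof}
Let $x$ be the vertex of order $2$. The corresponding maximal order is $\cO=\Z[\pi]\oplus i\Z[\pi]$, where
$$i^2=-1,\qquad j^2=-p,\qquad ij=-ji,\qquad \pi=(1+j)/2.$$
We have $M_x\otimes\Q=V^{\rho(i)}$, and the involution acts on this space as $\rho(j)$. Put $R=\rho(1+i)$ and $Q=\rho(\pi)+\rho(\bar\pi)$. We claim that $e$ commutes on $M_x\otimes\Q$ with $R$ and with $Q$.

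Since $e$ is block diagonal, it commutes with the $(x,x)$-block of each $T_\ell$. This block is $\ell^m\sum\rho(\gamma)$, where $\gamma\in\cO/\cO^\times$ runs through the elements of norm $\ell$. For $p=11$ the blocks of $T_2$ and $T_3$ are $2^mR$ and $3^mQ$, which proves the claim.

For $p=7$ we have $T_2=2^m(R+Q)$. Consider $\cO$ as a right $\Z[\pi]$-module with orthonormal basis $1,i$. Then $\Sym^{2m}_{\Z[\pi]}(\cO)$ is a lattice in $V\otimes\Q(j)$ with an orthogonal basis of monomials. It is stable under the operators $\Nrd(\gamma)^m\rho(\gamma)$, $\gamma\in\cO$. So its $i$-invariants form an $\cH$-stable lattice, which is the orthogonal sum of its intersections with the eigenspaces of $Q$. By Lemma \ref{eichler}, $e$ commutes with $Q$, and therefore with $R$.

Let $A$ be the infinitesimal rotation about the axis $j$. Since $\pi$ has infinite order in $G(\Q)$, the operators $Q$ and $A^2$ have the same eigenspaces. So $e$ commutes with $A^2$ and with $(RAR^{-1})^2$. The space $M_x^+\otimes\C$ is a joint eigenspace of $\rho(i)$ and $\rho(j)$. It has a basis of vectors $v_s\pm v_{-s}$, where $v_s$ has weight $s$ for $A$ and $s\ge0$ runs through a progression with difference $2$. In this basis $A^2$ is diagonal with distinct entries. The operator $RAR^{-1}$ is the infinitesimal rotation about a perpendicular axis, so it is the sum of a raising and a lowering operator. Its square is therefore tridiagonal, with nonzero entries next to the diagonal. Hence $e$ is a scalar on $M_x^+$.

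For $p=7$ we conclude by Lemma \ref{AL}. For $p=11$ let $z$ be the other vertex. By Lemma \ref{odd} we may assume that $eM_z=0$. If $e=1$ on $M_x^+$, then $e$ acts on the subquotient $\F_p^X$ as the projection onto the functions supported at $x$. This projection does not commute with $T_2$, since all three neighbors of $g_zK$ represent $x$. So $e=0$ on $M^+$, and Lemma \ref{AL} applies.
\end{proof}

For $N=13$ we use the Petersson norm on $q$-expansions. Short integral forms were related to congruences by Chinburg, Guignard and Soul\'e \cite{CGS}. We denote by $E_n$ the Eisenstein series of level one with constant term $1$, and put
$$t=\frac{\eta(13z)^2}{\eta(z)^2},\qquad E=\frac{13E_2(13z)-E_2(z)}{12},\qquad F_s=\Delta t^s=q^{s+1}+\cdots.$$
The forms $F_0,\dots,F_{12}$ have integral coefficients and are a basis of $S_{12}(13)$. We have $F_s|w=13^{6-s}F_{12-s}$ and $E|w=-E$.

For $k\ge12$ write $\kappa=k-12$. We put $h=E$ if $\kappa=2$. Otherwise we put $h=E_4(13z)^aE_6(13z)^b$, where $4a+6b=\kappa$. In both cases $h\equiv1\bmod2$.

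\begin{lem}\label{short}
Let $N=13$ and $k\ge12$. Then $a_1(e(F_sh))=0$ for $1\le s\le12$.
\end{lem}

\begin{proof}
We write
$$\|F\|^2=\int_{\Gamma_0(13)\backslash\mathfrak H}|F|^2y^{k-2}\,dx\,dy,\qquad B_k=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}.$$
By the Petersson formula \cite[Ch.~14]{IK}, the norm of the functional $a_1$ satisfies
$$B_k\|a_1\|^2\le1+2\pi\sum_{13\mid c}|J_{k-1}(4\pi/c)|<1.01.$$
The number $a_1(e(F_sh))$ is an integer. Since $a_1(F_sh)=0$, it is equal to $a_1((e-\frac12)(F_sh))$. Its absolute value is therefore at most $\frac12\|a_1\|\,\|F_sh\|$. So it suffices to show that $\|F_sh\|^2<3B_k$.

Let $C$ be the image of the half-plane $y>1$, and let $\Omega$ be the complement of $C\cup wC$. The square of the Petersson norm of $\Delta$ in level one is $1.0353\ldots\cdot10^{-6}$ (see \cite{Z}). Since $|F_s|=|\Delta(z)|^{1-s/12}|\Delta(13z)|^{s/12}$, the H\"older inequality gives, in weight $12$,
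$$\|F_s\|^2\le13^{-s}\cdot14\cdot1.036\cdot10^{-6}<0.38\,B_{12}.$$

For $z\in\Omega$, both $z$ and $13z$ are $SL_2(\Z)$-equivalent to points of the standard fundamental domain with imaginary part at most $13$. On that domain
$$|E_2-3/\pi y|\le1,\qquad |E_4|\le2.1,\qquad |E_6|\le3.6,$$
and $|E_4|,|E_6|\le1.001$ if $y\ge6.5$. So on $\Omega$ we have $y^\kappa|h|^2\le(13/6)^2$ for $\kappa=2$, and $y^\kappa|h|^2\le1.001^\kappa$ for $\kappa\ne2$. Also $B_{14}>0.83\,B_{12}$, and $B_{n+1}>1.03\,B_n$ for $n\ge14$. Hence $\Omega$ contributes less than $2.2\,B_k$ to $\|F_sh\|^2$.

For $y>1$ we have
$$|F_s|\le1.1\,|q|^2,\qquad |h|\le1.01^\kappa,\qquad \bigl|F_s|w\bigr|\le1.1\cdot13^{-6}|q|,\qquad \bigl|h|w\bigr|\le1.01.$$
So $C$ and $wC$ contribute at most $(1.21\cdot1.03^\kappa\,2^{1-k}+2\cdot13^{-12})B_k$, which is less than $0.01\,B_k$.
\end{proof}

\begin{prop}\label{thirteen}
If $N=13$ then $e$ is constant on $\cN_p$.
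\end{prop}

\begin{proof}
Let $k\ge12$. Let $f\in\cN_p$, and let $\mathfrak m\ni2$ be a maximal ideal attached to $f$. The functor $W\mapsto M(W)$ is exact. So $\mathfrak m$ lies in the support of one of the modules $M(W_0)$, $M(W_1)$, $M(W_2)$, in the notation of the proof of Lemma \ref{odd}. These $\cH$-modules do not depend on $k$.

All three of them occur in weight $12$. For $W_2$ this is because an element of order $3$ has a three-dimensional space of invariants in $V$ when $m=5$, while $P$ has codimension $8$. So $\mathfrak m$ is attached to a normalized newform $F$ of weight $12$ and level $13$, through some prime $\lambda$ of $\overline\Z$.

The action of $\cH$ on $q$-expansions modulo $2$ does not depend on the weight. So $e(f)\equiv a_1(e(Fh))\bmod\lambda$. On the other hand $F-F_0$ is a combination of $F_1,\dots,F_{12}$. By Lemma \ref{short} we get $a_1(e(Fh))=a_1(e(F_0h))$, and this integer does not depend on $f$.

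Let $k\le10$. By Lemma \ref{AL}, $M^+$ corresponds to the eigenspace of $w$ in $S_k(13)$ which has dimension $k/2$. With $\xi=t^{-1}+13t$, this eigenspace has the basis
$$E^{k/2}\,\xi^s\,(\xi+6)^{-\lfloor k/4\rfloor}(\xi+5)^{-\lfloor k/3\rfloor},\qquad0\le s<k/2.$$
From the first $k$ Fourier coefficients one finds the characteristic polynomial of $T_2$ on it:
$$\begin{array}{ll}
k=4:& x^2-x-4,\\
k=6:& x^3-7x^2-84x+444,\\
k=8:& x^4-15x^3-270x^2+3264x+12880,\\
k=10:& x^5-15x^4-1348x^3+8508x^2+383520x-1249344.
\end{array}$$
These polynomials are irreducible over $\Q$. So $e$ is a scalar on $M^+$, and Lemma \ref{AL} applies.
\end{proof}

\section{The remaining forms}

\begin{dfn}
A form $f\in\cN$ is \emph{$2$-trivial} if the ideal of $\cH$ generated by $2$ and all the $T_\ell$ is attached to $f$.
\end{dfn}

The function $e$ is constant on the $2$-trivial forms. By Tate's theorem \cite{T}, a semisimple two-dimensional Galois representation over $\overline\F_2$ which is unramified outside $2$ is trivial. Also $T_2$ is nilpotent on the space $\Delta\F_2[\Delta]$ of cusp forms of level one modulo $2$. So we have the following.

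\begin{cl}\label{tate}
Every form in $\cN$ whose level is $2^a$, $a\ge0$, is $2$-trivial.
\end{cl}

\begin{lem}\label{small}
If $N\in\{3,5,6,9\}$ then all forms in $\cN_p$ are $2$-trivial.
\end{lem}

\begin{proof}
For $N=3,5,9$ the fibers of Claim \ref{class} d) have mass $1/6$, $1/3$, $1/3$ respectively. So each fiber is a single point whose order is divisible by $3$. Hence $M(W_1)=M(W_2)=0$, and all $T_\ell$ act on $M(W_0)$ by zero, since $\ell+1$ is even for odd $\ell$. For $N=6$ the set $X$ is the set of edges for the level $3$, which is one point. So all $T_\ell$ kill $M(\F_2)$. In each case the $T_\ell$ are nilpotent on $M/2M\subset M(\Lambda_2/2\Lambda_2)$, by left exactness.
\end{proof}

The next lemma is Serre's construction \cite{S}, with the level and the central character kept track of.

\begin{lem}\label{serre}
Let $r\ge2$ and $f\in\cN$. Fix a homomorphism $\overline\Z\to\overline\F_p$. Then there is a nonzero function $\phi:X\to\overline\F_p$ on which the operators $(1)$ act by the reductions of the $a_\ell(f)$.
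\end{lem}

\begin{proof}
Evaluating $f$ on canonical subgroups gives a $p$-adic modular form of weight $k$ and tame level $\Gamma_0(N')$ with the same $q$-expansion (see \cite{Ka}). Its reduction is a nonzero eigenform on the ordinary locus. The Hasse invariant has simple zeros and commutes with $\cH$. After multiplying by a suitable integral power of it, we get a holomorphic eigenform which does not vanish identically on the supersingular locus.

By \cite{S}, the restriction to this locus is a function on $D^\times\backslash(D\otimes\A_f)^\times$. It is invariant under $1+\mathfrak P$ at $p$, and under the group of level $\Gamma_0(N')$ away from $p$. Summation over the $\ell+1$ isogenies of degree $\ell$ acts on it by $\ell a_\ell(f)$. Division by the $\ell$-torsion subgroup acts on it by $\ell^k$.

We multiply this function by the character of the reduced norm which has conductor dividing $p$ and sends a uniformizer at $\ell\ne p$ to $\ell^{-k/2}$. The product has trivial central character, so it is a function on $X$. The operator (1) acts on it by $\ell^m\ell^{1-k/2}a_\ell(f)=a_\ell(f)$.
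\end{proof}

\begin{cor}\label{deep}
$a)$ Assume that $r\ge2$ and $p\ge5$, or that $r\ge3$. Then for any $f\in\cN$ there is $g\in\cN_p$ with $e(f)=e(g)$.

$b)$ If $N=25$ then $e$ is constant on $\cN$.
\end{cor}

\begin{proof}
$a)$ All $\Gamma_x$ are trivial, so $M/pM=M(\Lambda_p/p\Lambda_p)$. The pro-$p$ group $K_p$ fixes a nonzero vector $v\in\Lambda_p/p\Lambda_p$. Then $\phi\otimes v$ is an eigenvector in $M\otimes\overline\F_p$, and its maximal ideal is attached both to $f$ and to a form in $\cN_p$.

$b)$ Here $X$ has two points, one in each fiber. So modulo a prime above $5$ the eigenvalues of $f$ are $\ell^m(\ell+1)$ or $\chi(\ell)\ell^m(\ell+1)$, where $\chi$ is the quadratic character modulo $5$. Twisting by $\chi$ preserves $\cN$ and interchanges these two systems. Since $f$ and $f\otimes\chi$ are congruent modulo $2$, the assertion follows.
\end{proof}

\begin{prop}\label{link}
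$a)$ If $4\mid N$, or $p\equiv1\bmod4$, or $m$ is even, then $\cN_p$ contains a $2$-trivial form.

$b)$ Assume that $e$ vanishes on $\cN_p$. Then $e(f)=0$ for every $f\in\cN$ whose level is $2^a$, $a\ge0$.
\end{prop}

\begin{proof}
$a)$ If $4\mid N$ then $M/2M=M(\Lambda_2/2\Lambda_2)$. This space contains a nonzero constant function with a $K_2$-invariant value, and all $T_\ell$ kill it.

In the other two cases we may take $N=p$. All $T_\ell$, including $T_2$, kill the constant function with value $v_0$. It lies in $M/2M$ if $v_0$ lifts to a $\Gamma_x$-invariant vector of $\Lambda_2$ for each $x$. It is enough to find a lift invariant under a Sylow $2$-subgroup of $\Gamma_x$. For $p\equiv1\bmod4$ this subgroup is trivial.

Let $m$ be even and let $i\in\Gamma_x$ be an involution. Choose a basis of $\Z_2^2$ of the form $v,iv$. A symmetric tensor has coordinates $c_0,\dots,c_{2m}$, and it is $i$-invariant if and only if $c_{2m-s}=(-1)^sc_s$ for all $s$. The coordinates of $v_0$ are $(0,1,\dots,1,0)$. Since $m$ is even, it has an invariant lift.

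$b)$ By $a)$ and Claim \ref{tate} we may assume that $4\nmid N$, $p\equiv3\bmod4$ and $4\mid k$. By Claim \ref{tate} it suffices to treat one form $f$ of level $1$ or $2$. If $k=4$, or if $k=8$ and $N$ is odd, there is no such form.

Suppose that $k\ge16$, or that $k=8$ and $N$ is even. We use the lattice $M$ of level $p$ and reduce modulo $5$, where $W\mapsto M(W)$ is exact. The polynomial $\Theta=x^5y-xy^5$ satisfies $\alpha*\Theta=\det(\alpha)\Theta$ for all $\alpha\in M_2(\F_5)$. The representation $\Sym^{k-8}(\F_5^2)$ of $GL_2(\F_5)$ has a trivial subquotient. Indeed it is trivial for $k=8$, and it maps onto the functions on $\mathbb P^1(\F_5)$ for $k\ge16$. So $\Theta\cdot\Sym^{k-8}(\F_5^2)\subset\Lambda_5/5\Lambda_5$ has a one-dimensional subquotient $W$ on which $\alpha*$ acts by $\det\alpha$.

The group $K_5$ acts on $W$ by $\det^{1-m}$. Since $m$ is odd, $M(W)$ contains the function $\chi\circ\Nrd$, where $\chi$ is the trivial or quadratic character modulo $5$ with $\chi(\ell)\equiv\ell^{1-m}$. The eigenvalue of $T_\ell$ on it is $\ell(\ell+1)$ for all $\ell\ne p$, including $\ell=5$. So these eigenvalues are attached to a form in $\cN_p$.

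By Ramanujan's congruence $\tau(\ell)\equiv\ell(\ell+1)\bmod5$, they are also the eigenvalues of $\Delta E_4^{(k-12)/4}$ modulo $5$. This settles the case $k\ge16$. For $k=8$ let $f$ be the newform of level $2$. Then $fE_4\in S_{12}(2)$ is a combination of $\Delta(z)$ and $\Delta(2z)$, so $a_\ell(f)\equiv\tau(\ell)\bmod5$ for odd $\ell$.

Finally let $k=12$, and suppose that $e(\Delta)=1$. Then $e$ acts on $S_{12}(p)$ as the projection onto the old forms. Consider the second Rankin--Cohen bracket of forms of weight $4$,
$$[F,H]=10F''H-25F'H'+10FH'',\qquad {}'=q\,d/dq.$$
We have $[E_4,E_4]=4800\,\Delta$. The form $g=[E_4(z),E_4(pz)]/2400\in S_{12}(p)$ has integral coefficients and satisfies $g|w=g$. So $eg=c(\Delta+\Delta|w)$ with $c\in\Z$.

The trace to level one kills the newforms. It sends $\Delta|w$ to $p^{-5}\tau(p)\Delta$ and $E_4(pz)$ to $(1+p^{-3})E_4$. So $\Tr g=2(1+p^{-3})\Delta$, and
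$$c=\frac{2(1+p^{-3})}{p+1+p^{-5}\tau(p)}.$$
For $p=3$ we have $\tau(3)=252$ and $c=7/17$. For $p\ge7$ Deligne's bound $|\tau(p)|\le2p^{11/2}$ gives $0<c<1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need one more fact. For $k\ge4$ and distinct odd primes $p,p'$, the dimension formula (see \cite{Mar}) shows that the number of newforms of level $pp'$ is at least
$$\frac{(k-1)(p-1)(p'-1)}{12}-\frac14\prod_{\ell\mid pp'}\Bigl(1-\Bigl(\frac{-4}{\ell}\Bigr)\Bigr)-\frac13\prod_{\ell\mid pp'}\Bigl(1-\Bigl(\frac{-3}{\ell}\Bigr)\Bigr).$$
This is at least $2-\frac23$ for $pp'=15$, and at least $3-1-\frac43$ otherwise. So we have the following.

\begin{cl}\label{meet}
If $k\ge4$ and $p,p'$ are odd primes dividing $N$, then $\cN_p\cap\cN_{p'}\ne\emptyset$.
\end{cl}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=2$ is Mazur's argument, recalled in the Introduction. Let $k\ge4$.

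Suppose first that $27\mid N$, or that $p^2\mid N$ for some $p\ge5$. For $N=25$ the theorem is Corollary \ref{deep} b). For other $N$ it follows from Proposition \ref{discrete} and Corollary \ref{deep} a).

So we may assume that $N=2^a3^bN_0$, where $b\le2$ and $N_0$ is squarefree and prime to $6$. Let $\cN'$ be the union of the sets $\cN_p$ over the odd primes $p\mid N$, and let $f\in\cN-\cN'$. Then $f$ is unramified at all $p\ge5$. At $3$ it is a principal series representation with trivial central character and conductor dividing $9$. So either $f$ or its twist by the quadratic character modulo $3$ is a form $f'\in\cN$ whose level is a power of $2$. By Claim \ref{tate}, both $f$ and $f'$ are $2$-trivial.

If $N$ is a power of $2$, or $N\in\{3,5,6,9\}$, we now see from Lemma \ref{small} that all forms in $\cN$ are $2$-trivial.

If $N=15$, the forms outside $\cN_5$ have level dividing $3$, so they are $2$-trivial. The theorem then follows from Propositions \ref{discrete} and \ref{link} a), applied with $p=5$.

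In all other cases $e$ is constant on each $\cN_p$ with $p$ odd, by Propositions \ref{discrete}, \ref{seven} and \ref{thirteen}. By Claim \ref{meet} it is constant on $\cN'$, and we may assume that it vanishes there. For $f\notin\cN'$ we then have $e(f)=e(f')=0$ by Proposition \ref{link} b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
Let $\Sigma\subset\cN$ be the set of forms which can be joined to $f$ by a chain. An element of an inertia group sends any form to a congruent one. By Minkowski's theorem, the inertia groups generate the Galois group of any finite Galois extension of $\Q$. So $\Sigma$ is a union of Galois orbits. The closed subsets of $\Spec\T$ defined by $\Sigma$ and by $\cN-\Sigma$ are therefore disjoint, and Theorem \ref{main} gives $\Sigma=\cN$.
\end{proof}

\section{The case of general groups}

Let now $G$ be any connected reductive group over $\Q$ such that $G(\mathbb R)$ is compact. Let $V\ne0$ be an algebraic representation of $G$ over $\Q$, let $K=\prod K_\ell\subset G(\A_f)$ be an open compact subgroup, and let $\Lambda\subset V\otimes\A_f$ be a $K$-stable lattice. We define $X$, $\Gamma_x$ and the lattice $M=\bigoplus M_x$ of algebraic modular forms \cite{G} as in Sections 2 and 3. The argument which we used for $4\mid N$ applies without change.

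\begin{prop}
Assume that all $\Gamma_x$ are trivial and that $K_p$ is a pro-$p$ group for some prime $p$. Let $\T\subset\End M$ be a ring generated by integer multiples of double coset operators at primes $\ell\ne p$ for which $K_\ell$ is hyperspecial. Then $\Spec\T$ is connected.
\end{prop}

\begin{proof}
These double coset operators commute with each other and with their adjoints. So an idempotent $e\in\T$ is an orthogonal projection, and by Lemma \ref{eichler} it preserves each $M_x$.

The $K_p$-module $\Lambda_p/p\Lambda_p$ has a filtration with trivial one-dimensional quotients. It gives a filtration of $M/pM$ whose quotients are all isomorphic to the same Hecke module $\F_p^X$. On this module $e$ is diagonal and has the constant function as an eigenvector, so it is a scalar. Therefore $e$ or $1-e$ is nilpotent on $M/pM$, and so vanishes.
\end{proof}

We have not treated the groups $\Gamma_1(N)$, nor the larger ring obtained by adjoining to $\T$ the operators $U_p$, $p\mid N$. In the first case there may be no quaternionic forms, and in the second an idempotent need not be self-adjoint. I do not know whether connectedness always holds in these cases.

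\begin{thebibliography}{CGS}
\bibitem[AP]{AP} S. Anni and V. Patel, \emph{Graphing congruences of newforms}, poster, University of Warwick.
\bibitem[CS]{CS} F. Calegari and W. Stein, \emph{Conjectures about discriminants of Hecke algebras of prime level}, ANTS VI, Springer, 2004.
\bibitem[CGS]{CGS} T. Chinburg, Q. Guignard and C. Soul\'e, \emph{On the slopes of the lattice of sections of Hermitian line bundles}, J. Number Theory (2021).
\bibitem[CG]{CG} A. Conti and P. Gr\"af, \emph{$\mathcal L$-invariants and deep congruences between newforms}, arXiv:2602.15211.
\bibitem[DP]{DP} L. Dieulefait and A. Pacetti, \emph{Connectedness of Hecke algebras and the Rayuela conjecture: a path to functoriality and modularity}, arXiv:1402.6270.
\bibitem[DPT]{DPT} L. Dieulefait, A. Pacetti and P. Tsaknias, \emph{On the number of Galois orbits of newforms}, arXiv:1805.10361.
\bibitem[E]{E} M. Eichler, \emph{Note zur Theorie der Kristallgitter}, Math. Ann. 125 (1952).
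\bibitem[G]{G} B. Gross, \emph{Algebraic modular forms}, Israel J. Math. 113 (1999).
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[JL]{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, 1973.
\bibitem[Kn]{Kn} M. Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. 127 (1954).
\bibitem[Mar]{Mar} G. Martin, \emph{Dimensions of the spaces of cusp forms and newforms on $\Gamma_0(N)$ and $\Gamma_1(N)$}, J. Number Theory 112 (2005).
\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[S]{S} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996).
\bibitem[T]{T} J. Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. 174 (1994).
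\bibitem[V]{V} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, 1980.
\bibitem[Z]{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627, 1977.
\end{thebibliography}
\end{document}
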